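\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Torsion divisors and Milnor fibers]{Torsion divisors and Milnor fibers of arrangements of smooth curves}
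\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first Betti number of the Milnor fiber is not a combinatorial invariant of plane curves with smooth components and only ordinary singularities. We also prove that the first characteristic variety is not combinatorial when, in addition, all components are lines or conics. For line arrangements both questions are long-standing and remain open. The first result rests on a formula which computes the Alexander polynomial of certain curves from a torsion divisor class on the general member of a pencil.
\end{abstract}

\maketitle

\section*{Introduction}

Zariski's sextics with six cusps \cite{zariski} show that the Alexander polynomial of a plane curve can depend on more than its combinatorics (see \cite{survey} for the later history). Artal \cite{artal94} found that this also happens when all components are smooth; his curves consist of a cubic and three inflectional tangents. Characteristic varieties are not combinatorial either \cite{acc}.

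For line arrangements the fundamental group is not combinatorial \cite{ryb}. It is a central open problem whether the Alexander polynomial, and with it the first Betti number of the Milnor fiber, is combinatorial. The same question is open for the first characteristic variety. Papadima and Suciu \cite{ps} conjectured a combinatorial formula for the Alexander polynomial and proved it when there are only double and triple points. Xie, Yu and Zheng \cite{xyz} recently showed that its roots have order at most five unless the lines are concurrent. Conic-line arrangements are studied in \cite{dpos,macinic}, and the latter paper proves combinatorial determination for some arrangements of pencil type. On the negative side, Sugawara \cite{sugawara} showed that the analogous Betti number is not combinatorial for topological line arrangements, which need not be algebraic.

In this paper we answer both questions for the algebraic curves which are locally homeomorphic to line arrangements and, like them, have smooth components. We call a reduced plane curve an \emph{ordinary arrangement} if its components are smooth and any two of them meet transversally. The classical examples depend on cusps or tangencies. One can remove these by pulling back under a ramified map, but in general this makes the components singular, so it does not produce ordinary arrangements.

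Both answers are negative. There are two ordinary arrangements with the same combinatorics whose Milnor fibers have different first Betti numbers. For characteristic varieties, lines and conics are enough. As far as we know, these are the first examples of either kind. We have not been able to replace the non-linear components by lines, so the original problem is not settled here. The examples show that a positive solution must use more about lines than that they are smooth algebraic curves meeting transversally.

The first pair is detected by a torsion divisor in the sense of Artal, Bannai, Shirane and Tokunaga \cite{abst}, whose order determines a splitting number in the sense of Shirane \cite{shirane}. In \cite{abst} the torsion class lives on a smooth component of the curve. We place it on the general member of a pencil, and show that it then controls the Alexander polynomial.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:setting} the background. The formula for the Alexander polynomial is proved in Section~\ref{sec:formula} and compared with known examples in Section~\ref{sec:remarks}. The two constructions occupy Sections~\ref{sec:smooth} and~\ref{sec:conics}.

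\section{Main results}\label{sec:main}

Let $\mcC=\{f=0\}\subset\PP^2$ be a reduced complex curve of degree $d$ with $r$ irreducible components. Its \emph{Milnor fiber} is $M=\{f=1\}\subset\CC^3$. Its \emph{Alexander polynomial} $\Delta_\mcC(t)$ is the characteristic polynomial of the monodromy on $H^1(M;\CC)$.

\begin{thm}\label{thm:milnor}
There are ordinary arrangements $\mcC_1$ and $\mcC_2$ with the same combinatorics, each consisting of $32$ lines and six smooth curves of degree $20$, such that
\[
\Delta_{\mcC_1}(t)=(t-1)^{37}(t+1)^2,\qquad \Delta_{\mcC_2}(t)=(t-1)^{37}.
\]
In particular, their Milnor fibers have first Betti numbers $39$ and $37$.
\end{thm}

Put $U:=\PP^2\setminus\mcC$ and $\TT:=\Hom(\pi_1(U),\CC^*)$. The \emph{first characteristic variety} is
\[
\mcV(\mcC):=\{\chi\in\TT\mid H^1(U;\chi)\neq0\}.
\]
Each irreducible component $W$ of positive dimension is a coset of a subtorus $W_0$. It has finite order in $\TT/W_0$, which we call the \emph{order} of $W$. These notions depend only on the group $\pi_1(U)$.

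\begin{thm}\label{thm:conics}
Let $p$ be an odd prime and $N\geq2$. There are ordinary arrangements $\mcA_0,\dots,\mcA_{\lfloor N/2\rfloor}$ of lines and conics, all with the same combinatorics, such that $\mcV(\mcA_m)$ has exactly
\[
\kappa_m:=(p-1)\left(\binom m2+\binom{N-m}2\right)
\]
positive-dimensional components of order divisible by $p$. Hence these curves form a Zariski tuple, and their complements have pairwise non-isomorphic fundamental groups.
\end{thm}

The smallest pair, for $p=3$ and $N=2$, has six conics and nine lines.

\begin{cor}\label{cor:covers}
If $q$ is a sufficiently large power of $p$, the covers of the spaces $\PP^2\setminus\mcA_m$ associated with $H_1(\PP^2\setminus\mcA_m;\ZZ/q)$ have pairwise different first Betti numbers.
\end{cor}

We now state the formula used for Theorem~\ref{thm:milnor}. Consider a pencil of plane curves with irreducible general member, and let $\phi:S\to\PP^1$ be the minimal resolution of its base points.

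\begin{defin}\label{def:adapted}
The pencil is \emph{adapted} to $\mcC$ if
\begin{enumerate}
\item each irreducible component of $\mcC$ lies in a member of the pencil;
\item some fiber $\Phi$ of $\phi$ is reduced, has at most nodes, and is the strict transform of a curve contained in $\mcC$;
\item $\Phi$ meets the exceptional locus of $S\to\PP^2$ transversally, at smooth points of both curves.
\end{enumerate}
\end{defin}

Let $D$ be a general fiber of $\phi$. Let $\mcC|_D$ and $\fo_D$ be the pull-backs to $D$ of $\mcC$ and of a line. Let $n$ be the greatest common divisor of $d$ and the coefficients of $\mcC|_D$. Following \cite{abst}, put
\[
\fd:=\frac1n\,\mcC|_D,\qquad \ft:=\fd-\frac dn\,\fo_D\in\pic^0(D)[n],\qquad \mu:=\frac n{\ord(\ft)}.
\]

\begin{thm}\label{thm:formula}
Suppose that the pencil is adapted to $\mcC$. Then $f=h(\phi)\,g^\mu$ for a rational function $h$ on $\PP^1$ and a homogeneous rational function $g$ of degree $d/\mu$. For any such $h$,
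\[
\Delta_\mcC(t)=(t-1)^{r-1}\prod_{\lambda^\mu=1,\ \lambda\neq1}(t-\lambda)^{e_\lambda-2},
\qquad e_\lambda:=\#\{\tau\in\PP^1\mid \lambda^{\ord_\tau h}\neq1\}.
\]
\end{thm}

\section{Settings}\label{sec:setting}

\subsection{Combinatorics and Alexander polynomials}

Two ordinary arrangements have the \emph{same combinatorics} if there are a degree-preserving bijection between their components and a bijection between their singular points which together preserve incidence. This is equivalent to the general definition in \cite{survey,abst}, because one blow-up resolves each singular point. Curves with the same combinatorics form a \emph{Zariski tuple} if the pairs $(\PP^2,\mcC)$ are pairwise non-homeomorphic.

For $\lambda^d=1$, let $\chi_\lambda\in\TT$ be the character sending every meridian of $\mcC$ to $\lambda$. If $\lambda=e^{2\pi\sqrt{-1}j/d}$ and $\ell$ is a linear form, $\chi_\lambda$ is the monodromy of $(f/\ell^d)^{j/d}$. The map $M\to U$ is a cyclic cover of degree $d$. Hence the roots of $\Delta_\mcC$ are $d$-th roots of unity, and the multiplicity of $\lambda$ is $\dim H^1(U;\chi_\lambda)$. For $\lambda=1$ this is $r-1$.

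\subsection{Characteristic varieties and multiple fibers}\label{subsec:charvar}

Call a morphism $\psi:U\to\PP^1$ \emph{admissible} if it is non-constant, its general fiber is connected, and its image omits $k\geq2$ points. We identify maps that differ by an automorphism of $\PP^1$. The \emph{multiplicity} $m_\tau$ of the fiber over $\tau\in\psi(U)$ is the greatest common divisor of the multiplicities of its components in $U$. Let $\TT_\psi\subset\TT$ be the group of characters trivial on the general fiber.

\begin{thm}[\cite{arapura,dimca,acm}]\label{thm:arapura}
The group $\TT_\psi$ has dimension $k-1$, and its group of components is isomorphic to $\bigoplus_\tau\ZZ/m_\tau$. The positive-dimensional components of $\mcV(\mcC)$ are exactly the connected components of the groups $\TT_\psi$, with the identity component omitted when $k=2$. Each of them determines $\psi$.
\end{thm}

For Corollary~\ref{cor:covers} only, we need three further facts.
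\begin{itemize}
\item Two distinct components of $\mcV(\mcC)$ meet in a finite set \cite{acm}.
\item Outside a finite set, $\dim H^1(U;\chi)$ equals $k-2$ on the identity component of $\TT_\psi$. If $\psi$ has exactly one multiple fiber, it equals $k-1$ on the other components, again outside a finite set \cite{dimca}.
\item The components through $1$ are determined by the combinatorics \cite{cm}.
\end{itemize}

\section{Splitting numbers and proof of the formula}\label{sec:formula}

Fix a pencil adapted to $\mcC$. Its base points lie on $\mcC$, so $U$ is an open subset of $S$. Choose a non-empty Zariski open set $B\subset\PP^1$ such that $U':=U\cap\phi^{-1}(B)\to B$ is a locally trivial fibration. Its fiber $D^\circ:=D\cap U$ is connected.

The first lemma says that $\mu$ is a splitting number (compare \cite[Section~3]{abst}). In particular $\mu$ does not depend on the general fiber $D$.

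\begin{lem}\label{lem:split}
Let $\lambda^d=1$. Then $\chi_\lambda$ is trivial on $D^\circ$ if and only if $\lambda^\mu=1$.
\end{lem}

\begin{proof}
Let $m$ be the order of $\lambda$. The character is trivial on $D^\circ$ exactly when $f/\ell^d$ is an $m$-th power in $\CC(D)$. The divisor of this function is $n\fd-d\fo_D$. So the condition is that $m\mid n$ and $\frac nm\ft=0$, that is, $m\mid\mu$.
\end{proof}

\begin{lem}\label{lem:invariants}
If $\lambda^d=1$ and $\lambda\neq1$, the action of $\pi_1(B)$ on $H^1(D^\circ;\chi_\lambda)$ has no non-zero fixed vector.
\end{lem}

\begin{proof}
Let $V$ be the preimage in $S$ of a small disk around $\phi(\Phi)$, with the exceptional locus removed. By Definition~\ref{def:adapted}(1), $V\cap U=V\setminus\Phi$. Every component of $\Phi$ has multiplicity one, and $\chi_\lambda$ takes the value $\lambda$ on its meridian. Therefore $\chi_\lambda=\varepsilon\otimes\phi^*L$ on $V\setminus\Phi$, where $\varepsilon$ is a rank one local system on $V$ and $L$ has monodromy $\lambda$ on the punctured disk.

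By (2) and (3), the family $V$ is topologically trivial over the disk outside small balls around the nodes of $\Phi$. Each ball meets $D^\circ$ in an annulus, on which the monodromy is a Dehn twist, and $\varepsilon$ is trivial on each ball. Let $D'$ be the complement of the open annuli in $D^\circ$. The monodromy acts as the identity on both ends of the exact sequence
\[
H^1(D^\circ,D';\varepsilon)\longrightarrow H^1(D^\circ;\varepsilon)\longrightarrow H^1(D';\varepsilon),
\]
so it is unipotent on the middle term. On $H^1(D^\circ;\chi_\lambda)$ it is thus $\lambda^{\pm1}$ times a unipotent operator, and $1$ is not an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $\lambda_0:=e^{2\pi\sqrt{-1}/\mu}$. By Lemma~\ref{lem:split}, the restriction of $\chi_{\lambda_0}$ to $U'$ is pulled back from a character of $\pi_1(B)$ whose $\mu$-th power is trivial. That character is the monodromy of $h^{1/\mu}$ for some rational function $h$. Then $f/(\ell^dh(\phi))$ has a single-valued, hence rational, $\mu$-th root. This proves the first assertion. Now take any such $h$, and shrink $B$ so that it contains no zero or pole of $h$.

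Let $\lambda^d=1$ and $\lambda\neq1$. The map $\pi_1(U')\to\pi_1(U)$ is surjective, and its kernel is normally generated by the meridians of the components $G$ of $U\setminus U'$. So $H^1(U;\chi_\lambda)$ is the subspace of $H^1(U';\chi_\lambda)$ of classes whose cocycles vanish on these meridians. By Lemma~\ref{lem:invariants} and the Leray spectral sequence,
\[
H^1(U';\chi_\lambda)=H^1\big(B;H^0(D^\circ;\chi_\lambda)\big).
\]
If $\lambda^\mu\neq1$, this is zero by Lemma~\ref{lem:split}.

Suppose $\lambda^\mu=1$. Then $\chi_\lambda=\phi^*L$ on $U'$, where $L$ sends the loop $\gamma_\tau$ around $\tau\notin B$ to $\lambda^{\ord_\tau h}$, and $H^1(U';\chi_\lambda)=H^1(B;L)$. If $G$ has multiplicity $a$ in the fiber over $\tau$, its meridian maps to a conjugate of $\gamma_\tau^a$, and $L(\gamma_\tau)^a=1$. A cocycle $c$ satisfies
\[
c(\gamma_\tau^a)=\big(1+L(\gamma_\tau)+\dots+L(\gamma_\tau)^{a-1}\big)\,c(\gamma_\tau).
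\]
If $L(\gamma_\tau)\neq1$, this vanishes, and $\tau$ imposes no condition. If $L(\gamma_\tau)=1$, the member over $\tau$ contains no component of $\mcC$, because $\lambda\neq1$. Then some $G$ lies over $\tau$, and the condition is $c(\gamma_\tau)=0$.

Hence $H^1(U;\chi_\lambda)$ is the first cohomology of the non-trivial local system $L$ on $\PP^1$ minus $e_\lambda$ points. It has dimension $e_\lambda-2$.
\end{proof}

\section{Remarks on earlier examples}\label{sec:remarks}

\subsection{A cubic and three inflectional tangents}

Let $E=0$ be a smooth cubic, and let $T=0$ be the triangle of its tangents at flexes $P_1,P_2,P_3$. The pencil $\phi=E/T$ is adapted to the sextic $ET=0$. We have $n=6$ and $\ft=P_1+P_2+P_3-\fo_D$.

If the $P_i$ lie on a line $\ell=0$, then $\ft=0$ and $\mu=6$. After scaling, $E=T+\ell^3$, so we can take $h=\tau/(\tau-1)^2$. Theorem~\ref{thm:formula} gives $(t-1)^3(t^4+t^2+1)$. Otherwise $\ft$ has order $3$, so $\mu=2$ and $h=\tau$, and the Alexander polynomial is $(t-1)^3$. This recovers the Zariski pair of \cite{artal94}.

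\subsection{Unions of members of a pencil}

Suppose that $\mcC$ is the union of $k$ reduced members of an adapted pencil with transversal base points. Then $n=k$, and $\fd$ is cut out by any one of the members, so $\ft=0$. Theorem~\ref{thm:formula} gives multiplicity $k-2$ to each $k$-th root of unity other than $1$, in agreement with \cite{ps,macinic}. In the next section $\mcC$ consists of three members and eight further lines. These lines belong to a fourth member in one realization and not in the other.

\section{Ordinary arrangements with different Milnor fibers}\label{sec:smooth}

We use coordinates $[X:Y:Z]$, and write $\doteq$ for equality up to a non-zero constant. Geometrically, we start with six sections of a ruled surface, make them disjoint from a seventh section by elementary transformations, and pull them back to the plane.

\subsection{Six sections}

The classical quadratic forms
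\[
q_1=u^2-v^2,\qquad q_2=2uv,\qquad q_3=\sqrt{-1}\,(u^2+v^2)
\]
satisfy $q_1^2+q_2^2+q_3^2=0$. Take forms $u,v\in\CC[X,Y]$ of degree $i$ and $u',v'\in\CC[X,Y]$ of degree $j$ in one of the following two ways:
\[
\begin{array}{llll}
\text{Case 1:}&(i,j)=(2,0),&(u,v)=(3X^2+4Y^2,\,X^2+Y^2),&(u',v')=(1,\,2);\\[2pt]
\text{Case 2:}&(i,j)=(1,1),&(u,v)=(X,\,Y),&(u',v')=(X+2Y,\,3X+5Y).
\end{array}
\]
Put $a_k:=q_k(u,v)$, $b_k:=q_k(u',v')$, and
\[
\omega_0:=uv'-vu',\quad \omega_1:=uu'-vv',\quad \omega_2:=uv'+vu',\quad \omega_3:=uu'+vv'.
\]
Let $\Omega:=\omega_0\omega_1\omega_2\omega_3$, a form of degree $8$. Expanding, we find for $\{k,l,m\}=\{1,2,3\}$ that
\begin{equation}\label{eq:factor}
a_kb_l-a_lb_k\doteq\omega_0\omega_m,\qquad a_kb_l+a_lb_k\doteq\omega_k\omega_l,\qquad a_1^2b_2^2-a_2^2b_1^2=4\Omega.
\end{equation}

In both cases the form $\Pi:=\Omega\prod_ka_kb_k$ of degree $20$ has distinct roots. In Case~1 they are the preimages of $0,\infty,\pm1,\pm\sqrt{-1},\pm2,\pm\frac12$ under the double cover $u/v$, whose critical values are $3$ and $4$. In Case~2 the $\omega_m$ have discriminants $40,21,12,5$, and the other roots are
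\[
X/Y=0,\ \infty,\ \pm1,\ \pm\sqrt{-1},\ -\tfrac32,\ -\tfrac74,\ -2,\ -\tfrac53,\ \tfrac{-17\pm\sqrt{-1}}{10}.
\]

For the six indices $s=k{\pm}$, put $\sigma_{k\pm}:=(a_k,\pm b_k)$. The determinants $\delta_{st}:=\det(\sigma_s,\sigma_t)$ are quartic forms. We have $\delta_{k+,k-}=-2a_kb_k$, and the others are given by \eqref{eq:factor}. So each $\delta_{st}$ with $s\neq t$ divides $\Pi$. They satisfy
\begin{equation}\label{eq:plucker}
\delta_{st}\sigma_o+\delta_{to}\sigma_s+\delta_{os}\sigma_t=0
\end{equation}
for all indices $o,s,t$.

Let $\nu$ be a general pair of binary forms of degrees $(2i,2j)$, and put
\[
L_s:=\det(\sigma_s,\nu),\qquad \Lambda:=\prod_sL_s.
\]
Then $\Pi\Lambda$ has distinct roots. Indeed, $\sigma_s$ vanishes nowhere on $\PP^1$, so the quartic $L_s$ moves in a linear system without base points. Its roots are therefore simple and avoid those of $\Pi$. A common root of $L_s$ and $L_t$ would then be a zero of $\nu$, and a general $\nu$ has none.

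\subsection{The plane curves}

By \eqref{eq:plucker}, the quotients $\delta_{st}/(L_sL_t)$ form an additive cocycle. Hence there are forms $R_s\in\CC[X,Y]$ of degree $20$ with
\begin{equation}\label{eq:R}
R_s-R_t=\delta_{st}\prod_{o\neq s,t}L_o\qquad(s\neq t).
\end{equation}
Adding one general form to all of them, we may assume that each $R_s$ has distinct roots and is coprime to $\Pi\Lambda$. Let $C_s$ be the curve $Z^{20}=R_s$, and put
\[
f:=\Omega\,\Lambda\prod_s(Z^{20}-R_s).
\]
Let $\mcC_1$ and $\mcC_2$ be the curves $f=0$ in Cases~1 and~2. They have degree $152$ and $38$ components.

\begin{prop}\label{prop:comb}
The curves $\mcC_1$ and $\mcC_2$ are ordinary arrangements with the same combinatorics. Their singular points are:
\begin{enumerate}
\item the point $O=[0:0:1]$, which lies on the $32$ lines and on no $C_s$;
\item $40$ quadruple points on each of the $8$ lines $\Omega=0$;
\item on each of the $4$ lines $L_s=0$, $20$ sextuple points lying on all $C_t$ with $t\neq s$, and $20$ nodes lying on $C_s$;
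\item $80$ nodes on $C_{k+}\cap C_{k-}$ for each $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $C_s$ is smooth because $R_s$ has distinct roots. By \eqref{eq:R}, every singular point other than $O$ lies over a root of $\Pi\Lambda$, and so has $Z\neq0$. Near such a point, after dehomogenizing, a coordinate on the line of $[X:Y]$ and $z=Z^{20}$ are local coordinates. The $C_s$ are the graphs $z=R_s$, and the lines are vertical. The differences \eqref{eq:R} have simple roots, so all intersections are transversal.

It remains to list the coincidences among the $R_s$. By \eqref{eq:factor}, at a root of $\omega_0$ they take two values, on the triples $\{1+,2+,3+\}$ and $\{1-,2-,3-\}$. At a root of $\omega_m$ with $m\neq0$ they take two values, on $\{k+,l+,m-\}$ and $\{k-,l-,m+\}$. At a root of $L_s$ all the $R_t$ with $t\neq s$ agree and differ from $R_s$. At a root of $a_kb_k$ only $R_{k+}$ and $R_{k-}$ agree. Each value of $z$ gives $20$ points. In both cases $\omega_m$, $L_s$ and $a_kb_k$ have $2$, $4$ and $4$ roots, so the incidences are the same.
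\end{proof}

\subsection{The pencil and its torsion class}

Put $g_s:=L_s(Z^{20}-R_s)$ and $F_k:=g_{k+}g_{k-}$. Then $\deg F_k=48$ and $f=F_1F_2F_3\,\Omega$. By \eqref{eq:plucker} and \eqref{eq:R}, summing over the cyclic permutations of $(o,s,t)$,
\[
\sum\delta_{st}\,g_o=-\frac{L_oL_sL_t}{\Lambda}\sum(R_s-R_t)R_o=0.
\]
Thus the $g_s$ satisfy the linear relations \eqref{eq:plucker} of the $\sigma_s$, and there are $w_1,w_2$ with
\[
g_{k\pm}=a_kw_2\mp b_kw_1 .
\]
By Cramer's rule $w_1$ and $w_2$ are polynomials, since the $\delta_{st}$ have no common factor. They are homogeneous, and have degree at most one in $Z^{20}$. We obtain
\[
F_k=a_k^2w_2^2-b_k^2w_1^2,\qquad F_1+F_2+F_3=0.
\]
Consider the pencil $\phi=-F_1/F_2$. With $A_\tau:=a_1^2+\tau a_2^2$ and $B_\tau:=b_1^2+\tau b_2^2$, its member over $\tau\in\CC$ is
\[
H_\tau:=F_1+\tau F_2=A_\tau w_2^2-B_\tau w_1^2 .
\]
From \eqref{eq:factor} we get
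\begin{equation}\label{eq:key}
b_2^2H_\tau-B_\tau F_2=4\,\Omega\,w_2^2 .
\end{equation}

From now on we set $Y=1$ and write $x=X$.

\begin{lem}\label{lem:field}
For general $\tau$ the curve $H_\tau=0$ is irreducible. In Case~$2$, $B_\tau$ is not a square in its function field.
\end{lem}

\begin{proof}
For general $\tau$, the polynomials $A_\tau$ and $B_\tau$ in $x$ have degrees $4i$ and $4j$, have simple roots, and have no root in common with $\Omega$. By \eqref{eq:factor} they are then coprime. The general member contains no line through $O$, since the pencil has no fixed component and $\phi$ is not a function of $x$.

The ratio $w_1/w_2$ is a non-constant fractional linear function of $z=Z^{20}$ over $\CC(x)$, because $g_{1+}/g_{1-}$ is. So $H_\tau=0$ defines an irreducible curve $\Gamma$ in the $(x,z)$-plane, with function field
\[
K=\CC(x)\big(\sqrt{A_\tau B_\tau}\big).
\]
The restriction of $\phi$ to $z=0$ is not constant: it is not identically zero, and it vanishes at the roots of $L_{1+}$. Hence for general $\tau$ the curve $\Gamma$ crosses $z=0$ transversally at some point. The extension $K(z^{1/20})/K$ has degree $20$ and is totally ramified at that point. This proves irreducibility.

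The divisor of $B_\tau$ on the smooth model of $\Gamma$ is even, so $K(\sqrt{B_\tau})/K$ is unramified. It can lie in $K(z^{1/20})$ only if it is trivial. This happens only if $A_\tau$ or $B_\tau$ is a square in $\CC(x)$, which is false in Case~2.
\end{proof}

\begin{lem}\label{lem:adapted}
In both cases the pencil is adapted to the curve $f=0$, and $n=2$.
\end{lem}

\begin{proof}
The curves $F_k=0$ are members. On a line of $\Omega=0$ the vectors $(a_k^2)_k$ and $(b_k^2)_k$ are proportional, so $\phi=-a_1^2/a_2^2$ is constant there. Thus every component lies in a member.

By Proposition~\ref{prop:comb}, the base points are the quadruple points, the sextuple points and $O$. At these points $F_1$ and $F_2$ both have multiplicity $1$, $2$ and $8$ respectively, and all their tangent lines are distinct. So one blow-up at each base point resolves the pencil. The fiber over $0$ is the strict transform of $F_1=0$. It is reduced and nodal, and transversal to the exceptional curves. Together with Lemma~\ref{lem:field}, this shows that the pencil is adapted.

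A general member meets $f=0$ only at base points, where its branches are smooth and transversal to all components. So the coefficients of the divisor cut out on $D$ are $4$, $6$ and $32$, and $n=\gcd(152,4,6,32)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
On the general member $H_\tau=0$ we have $F_1\doteq F_2\doteq F_3$. So \eqref{eq:key} gives
\[
f\doteq F_2^3\,\Omega\doteq B_\tau\left(\frac{F_2^2}{w_2}\right)^2\qquad\text{on }D.
\]

In Case~2 this is not a square, by Lemma~\ref{lem:field}. So $\ft$ has order $2$ and $\mu=1$. Theorem~\ref{thm:formula} gives $\Delta_{\mcC_2}(t)=(t-1)^{37}$.

In Case~1, $B_\tau$ is a constant, so $\ft=0$ and $\mu=2$. Put $\tau_0:=-b_1^2/b_2^2=-9/16$. Then $B_{\tau_0}=0$, and \eqref{eq:key} gives $H_{\tau_0}\doteq\Omega w_2^2$. Hence on $\PP^2$
\[
f\doteq\frac{F_1F_2F_3H_{\tau_0}}{w_2^2}\doteq\phi\,(\phi-1)(\phi-\tau_0)\left(\frac{F_2^2}{w_2}\right)^2 .
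\]
The function $h\doteq\tau(\tau-1)(\tau-\tau_0)$ has odd order at exactly four points, so $e_{-1}=4$. Theorem~\ref{thm:formula} gives $\Delta_{\mcC_1}(t)=(t-1)^{37}(t+1)^2$. Proposition~\ref{prop:comb} completes the proof.
\end{proof}

\begin{rem}
In both cases $\Gamma$ is birational to the hyperelliptic curve $y^2=A_\tau B_\tau$ of genus $3$. The class $\ft$ is pulled back from the $2$-torsion class given by the partition of the eight branch points into roots of $A_\tau$ and roots of $B_\tau$. This partition is $8+0$ in Case~1 and $4+4$ in Case~2, and the combinatorics does not record it.
\end{rem}

\section{Conic-line arrangements with different characteristic varieties}\label{sec:conics}

The pencils in this section are pull-backs of those behind the translated components found by Suciu \cite{suciu} and Cohen \cite{cohen} in deleted monomial arrangements; see also \cite{dimca}. The new feature is that each vertex is replaced by two points which the combinatorics cannot tell apart.

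\subsection{The arrangements}

Let $\zeta$ be a primitive $p$-th root of unity. Put $\gamma_0:=1$ and
\[
\gamma_i(x):=c_i\,\frac{x-\alpha_i}{x-\beta_i}\qquad(1\leq i\leq N).
\]
Choose distinct $\alpha_i,\beta_i\in\CC$, and then choose $c_1,\dots,c_N$ successively general. In this way we arrange that:
\begin{itemize}
\item[$(*)$] the numbers $1,c_1^p,\dots,c_N^p$ are distinct, and the roots of all the equations $\gamma_i^p=\gamma_j^p$ $(0\leq i<j\leq N)$ are simple, distinct from each other, and distinct from the $\alpha_l$ and $\beta_l$.
\end{itemize}

On $Q:=\PP^1\times\PP^1$ with coordinates $(x,w)$, let $S_{ik}$ be the graph $w=\zeta^k\gamma_i(x)$, for $1\leq i\leq N$ and $k\in\ZZ/p$. For fixed $i$, these $p$ curves meet transversally at $(\alpha_i,0)$ and $(\beta_i,\infty)$. Given $m$, we mark one of the two points:
\[
P_i:=(\alpha_i,0)\quad\text{if }i\leq m,\qquad P_i:=(\beta_i,\infty)\quad\text{if }i>m.
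\]
Let $\mcB_m\subset Q$ be the union of
\begin{itemize}
\item the curves $S_{ik}$;
\item the $2p$ vertical lines $\gamma_i^p=\gamma_j^p$, for each $1\leq i<j\leq N$;
\item the vertical line $V_i$ through $P_i$, for each $i$;
\item the two lines $x=\infty$ and $w=1$.
\end{itemize}
All singular points of $\mcB_m$ are ordinary. The marked points have multiplicity $p+1$, and their unmarked companions have multiplicity $p$. For $i\neq j$, the curves $S_{ik}$ and $S_{jl}$ meet in two triple points, one on each of the two lines $\zeta^k\gamma_i=\zeta^l\gamma_j$. All other singular points are nodes.

The complement of the last two lines in $Q$ is $\CC^2$, with coordinates $x$ and $y=1/(w-1)$. Let $\mcA_m\subset\PP^2$ be the union of the line at infinity and the closure of $\mcB_m\cap\CC^2$. Then
\[
U:=\PP^2\setminus\mcA_m=Q\setminus\mcB_m.
\]
Each $S_{ik}$ becomes a smooth hyperbola, with asymptotes $\zeta^k\gamma_i(x)=1$ and $y=1/(\zeta^kc_i-1)$. By $(*)$ these asymptotes are distinct from each other and from the vertical lines of the arrangement. So the two singular points at infinity are ordinary, and $\mcA_m$ is an ordinary arrangement of lines and conics. The incidences just listed do not depend on $m$.

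\subsection{Multiple fibers}

\begin{lem}\label{lem:local}
Let $\psi$ be a unit times $\prod_{i=1}^e\ell_i^{n_i}$ on $(\CC^2,0)$, where $e\geq1$, the $n_i$ are non-zero integers, and the curves $\ell_i=0$ are smooth and pairwise transversal. Let $G$ be a reduced curve germ through $0$ along which $\psi-1$ vanishes to order at least $p$. Then $(p-1)\mult_0G\leq e-2$, and $G$ is tangent to none of the curves $\ell_i=0$.
\end{lem}

\begin{proof}
Let $g$ be an equation of $G$, let $g_0$ be its initial form, and let $l_i$ be the linear part of $\ell_i$. The holomorphic form $(\prod\ell_i)\,d\psi/\psi$ is divisible by $g^{p-1}$. Hence $g_0^{p-1}$ divides its initial part
\[
\theta=\Big(\prod_i l_i\Big)\sum_in_i\frac{dl_i}{l_i}.
\]
No $l_i$ divides $\theta$, so $g_0$ is coprime to all the $l_i$. Contracting $\theta$ with the Euler vector field shows that $g_0$ divides $(\sum n_i)\prod l_i$, so $\sum n_i=0$. Then $\theta=h\cdot(z_1dz_2-z_2dz_1)$ for a non-zero form $h$ of degree $e-2$, and $g_0^{p-1}$ divides $h$.
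\end{proof}

\begin{prop}\label{prop:pencils}
The admissible maps on $U$ having a fiber of multiplicity divisible by $p$ are exactly
\[
\frac{1-w^p/\gamma_i^p}{1-w^p/\gamma_j^p}\quad(1\leq i<j\leq m),\qquad
\frac{1-\gamma_i^p/w^p}{1-\gamma_j^p/w^p}\quad(m<i<j\leq N).
\]
Each has image $\CC^*$ and exactly one multiple fiber, of multiplicity $p$.
\end{prop}

\begin{proof}
Let $\psi$ be an admissible map with such a fiber. We may assume that $\psi$ omits $0$ and $\infty$, and that the fiber is $\psi=1$. Let $\Sigma\subset\mcB_m$ be the support of the divisor of $\psi$ on $Q$.

\emph{Step 1: the closure $G\subset Q$ of any component of this fiber is $w=0$ or $w=\infty$.}
Suppose first that $G\cap\Sigma=\emptyset$. Then $G$ and $\Sigma$ consist of lines of one ruling. Since $\mcB_m$ contains only one horizontal line, $\psi$ is a function of $x$. It has degree one, because its general fiber is connected. Its fibers are then reduced, a contradiction.

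So $G$ meets $\Sigma$. By Lemma~\ref{lem:local}, $\Sigma$ has at least $p+1\geq4$ branches at each common point. Such a point must be a marked point $P_i$. Moreover, all the branches of $\mcB_m$ at $P_i$ lie in $\Sigma$, and $G$ is smooth there and transversal to them. The curves $V_i$ and $S_{i0}$ contain no other marked point, so $G\cdot V_i=G\cdot S_{i0}=1$. As $S_{i0}$ has bidegree $(1,1)$, $G$ is the horizontal line through $P_i$.

\emph{Step 2: the form of $\psi$.}
The substitution $w\mapsto1/w$, $\gamma_i\mapsto1/\gamma_i$ exchanges the two possibilities, so assume that $G$ is $w=0$. Since $\psi$ is a unit on $U$ and equals $1$ on $G$,
\[
\psi=(1-w)^{n_0}\prod_{i,k}\Big(1-\frac{w}{\zeta^k\gamma_i}\Big)^{n_{ik}}
\]
for some integers $n_0,n_{ik}$. The coefficients of $w,\dots,w^{p-1}$ in $\log\psi$ vanish, so
\[
n_0+\sum_i\Big(\sum_kn_{ik}\zeta^{-ka}\Big)\gamma_i^{-a}=0\qquad(1\leq a\leq p-1).
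\]
The functions $\gamma_i^{-a}$ have distinct poles. Hence $n_0=0$ and all the inner sums vanish, so $n_{ik}=n_i$ does not depend on $k$. With $z=w^p$,
\[
\psi=\prod_{i=1}^N(1-z/\gamma_i^p)^{n_i}.
\]
The line $w=\infty$ is not in $\mcB_m$, so $\sum n_i=0$. The order of $\psi$ along $x=\alpha_i$ is $-pn_i$, so $n_i=0$ for $i>m$. By $(*)$, $\psi$ is non-constant on $w=1$ and on each $S_{lk}$ with $n_l=0$.

\emph{Step 3: $\psi$ has degree one in $z$.}
Regard $\psi-1$ as a rational function of $z$ over $\CC(x)$. It has a simple zero at $z=0$, since $\sum n_i\gamma_i^{-p}\neq0$. It does not vanish at $z=\infty$, where $\psi=\prod\gamma_i^{-pn_i}$. Any other zero would give a non-vertical curve, different from $w=0$ and $w=\infty$, on which $\psi=1$. Such a curve is not in $\mcB_m$ by Step~2, and does not meet $U$ by Step~1. So there is no other zero, and $\psi$ is one of the listed maps.

\emph{Step 4: the converse.}
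For $i<j\leq m$, the first listed function $\psi$ is a unit on $U$. We have
\[
\psi-1=\frac{w^p(\gamma_j^{-p}-\gamma_i^{-p})}{1-w^p/\gamma_j^p},
\]
so its fiber over $1$ in $U$ is $w=0$ with multiplicity $p$. For $\tau\in\CC\setminus\{0,1\}$, the fiber over $\tau$ in $Q$ contains the reduced curve
\[
w^p=\frac{1-\tau}{\gamma_i^{-p}-\tau\gamma_j^{-p}},
\]
which meets $U$ by the last sentence of Step~2. So the image is $\CC^*$, and there is no other multiple fiber. For general $\tau$ this curve is the whole fiber, and it is irreducible because the right-hand side has a simple pole. The second family is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conics}]
Proposition~\ref{prop:pencils} lists $\binom m2+\binom{N-m}2$ maps. They are distinct, since their divisors have different supports. By Theorem~\ref{thm:arapura}, each gives $p-1$ one-dimensional components of $\mcV(\mcA_m)$ of order $p$, and no other positive-dimensional component has order divisible by $p$. So there are $\kappa_m$ such components. This number depends only on the fundamental group, and it is strictly decreasing for $0\leq m\leq N/2$.
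\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
The first Betti number of the cover is $\sum_{\chi^q=1}\dim H^1(U;\chi)$. A positive-dimensional component containing a character with $\chi^q=1$ has order a power of $p$. So it either passes through $1$ or is one of the $\kappa_m$ components above. Each of the latter contains $q$ such characters. By the three facts recalled in Subsection~\ref{subsec:charvar}, the sum equals $P(q)+\kappa_mq+O(1)$ as $q\to\infty$ through powers of $p$, where the polynomial $P$ does not depend on $m$.
\end{proof}

\end{document}
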